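\documentclass[oneside,openany]{amsbook}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{chapter}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Div}{div}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\W}{W_A^{1,2}}
\newcommand{\Wo}{(W_A^{1,2})_0}

\begin{document}
\frontmatter
\title[Local boundedness via a Faber--Krahn inequality]{Local boundedness
and maximum principle for infinitely degenerate equations via an elementary
Faber--Krahn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Korobenko, Rios, Sawyer and Shen on
the equations
\[
\Div \mathcal A(x,u)\nabla u=\phi ,\qquad
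\mathcal A(x,z)\sim
\begin{bmatrix} I_{n-1}&0\\ 0&f(x_1)^2\end{bmatrix},
\]
with measurable coefficients and admissible $\phi$. In the model case
$f(s)=e^{-|s|^{-\sigma}}$, it says that weak subsolutions are locally bounded
above and obey a maximum principle if $\sigma<1$, while there are locally
unbounded solutions if $\sigma\ge1$ and $n\ge3$.

The proof uses no control balls, subrepresentation formulas or Orlicz spaces.
Integration along coordinate lines gives a Faber--Krahn inequality, and a
matching choice of levels and radii makes De Giorgi's recursion linear. For
the positive results, the only restriction on the degeneracy is that $\ln f$
be locally integrable.
\end{abstract}

\maketitle
\tableofcontents

\chapter*{Preface}

Degenerate elliptic equations are usually studied on the balls of their
control metric. When the degeneracy has infinite order, these balls are not
doubling and analysis on them is laborious. The aim of this note is to show
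that, for the equations above, boundedness can be decided without them. It is
enough to know the lengths of the sets on which $f$ is small.

\mainmatter

\part{Overview}

Let $f$ be smooth, even, and positive and increasing on $(0,\infty)$.
Fedi\u{\i} \cite{Fe} showed that $\partial_1^2+f(x_1)^2\partial_2^2$ is
hypoelliptic however fast $f$ vanishes at the origin. Kusuoka and Stroock
\cite{KuSt} found that one more variable changes the answer: the operator
$\partial_1^2+\partial_2^2+f(x_1)^2\partial_3^2$ is hypoelliptic exactly when
$s\ln f(s)\to0$ as $s\to0$.

The theorem for rough coefficients that we reprove is due to Korobenko, Rios,
Sawyer and Shen \cite{KRSS}; see also their memoir \cite{KRSS2}. They compute
the geodesics and the volumes of the control balls, establish a
subrepresentation formula, deduce from it a Sobolev inequality with values in
$L(\log L)^N$, and then carry out De Giorgi's iteration \cite{DeG} in Orlicz
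norms. Their Moser iteration \cite{KRSS3} admits more general right hand
sides but fewer geometries. Hafeez, Lavier, Williams and Korobenko
\cite{HLWK}, and Cruz-Uribe, MacDonald and Rodney \cite{CMR}, prove global
bounds with an Orlicz Sobolev inequality as a hypothesis. To our knowledge,
the argument of \cite{KRSS,KRSS2} is the only previous proof of the whole
theorem.

We keep the division made in \cite{KRSS} into an \emph{abstract} and a
\emph{geometric} theory. Our geometric theory consists of the inequality
\[
\|w\|_{L^2}\le
\left(\bigl|\{s\in I: f(s)<\varepsilon\}\bigr|
+\Bigl(\frac{|\{w\neq0\}|}{\varepsilon}\Bigr)^{1/n}\right)
\|\nabla_Aw\|_{L^2},\qquad \varepsilon>0,
\]
for $w$ compactly supported in a slab $I\times\mathbb R^{n-1}$. If
$|\{w\ne0\}|\lesssim4^{-j}$ and we take $\varepsilon=2^{-j}$, the constants
$\delta_j$ that result have a finite sum as soon as $\ln f\in L^1(I)$. In the
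abstract theory, the $j$th step of the iteration raises the level and
shrinks a Euclidean ball by fixed multiples of this same $\delta_j$. Then
$\delta_j$ cancels from the estimate, and each step divides the $L^2$ norm of
the truncation by four.

The ingredients have a history. Grigor'yan \cite{Gr} derived mean value
inequalities from Faber--Krahn inequalities. Our proof of the maximum
principle is the level set method of Stampacchia \cite{St} and Maz'ya
\cite{Ma}. Treating a thin strip around $x_1=0$ by a one-dimensional estimate
is a standard device in the smooth theory, for which see \cite{Ch}. Outside
the strip we use Gagliardo's proof \cite{Ga} of the Sobolev inequality.
D'Ancona, Maheux and Pierfelice \cite{DMP} obtained related logarithmic
Sobolev inequalities for Grushin type operators, in which the logarithm of
the coefficient enters as a potential and is absorbed by a Hardy inequality.
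Finally, our unbounded solution is a series of ground states, as in Morimoto
\cite{Mo} and \cite{KRSS}; there we only shorten the verification.

\chapter{Introduction}

Throughout, $\Omega$ is a bounded domain in $\mathbb R^n$ with $n\ge2$, and
$f=e^{-F}$ is a measurable, locally bounded function on $\mathbb R$ that is
positive almost everywhere. Put
\[
A(x)=\begin{bmatrix} I_{n-1}&0\\ 0&f(x_1)^2\end{bmatrix},\qquad
\nabla_A=\bigl(\partial_1,\dots,\partial_{n-1},f(x_1)\partial_n\bigr).
\]
We consider the operators $Lu=\Div A(x)\nabla u$ and
$\mathcal Lu=\Div\mathcal A(x,u)\nabla u$, where $\mathcal A$ is a measurable
symmetric matrix and, for some constants $0<\lambda\le\Lambda$,
\[
\lambda A(x)\le\mathcal A(x,z)\le\Lambda A(x)
\qquad\text{for a.e. }x\in\Omega\text{ and all }z\in\mathbb R .
\]
For a given $u$ we can therefore write
$\mathcal A(x,u(x))=A(x)^{1/2}a(x)A(x)^{1/2}$, with $a$ symmetric and
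$\lambda I_n\le a\le\Lambda I_n$.

For a bounded open set $U$, let $\W(U)$ be the Hilbert space of those
$u\in L^2(U)$ with $\nabla_Au\in L^2(U)$ in the sense of distributions, where
$f\partial_nu$ means $\partial_n(fu)$. Let $\Wo(U)$ be the closure in it of
the set $\Lip(U)$ of compactly supported Lipschitz functions.

Every compactly supported element of $\W(U)$ lies in $\Wo(U)$. Indeed,
mollification in $x_n$ alone commutes with $\nabla_A$ and produces functions
in $H^1_0(U)$, whose norm is the stronger one. Hence the usual rules for
truncations and for products with Lipschitz functions carry over from $H^1$.
In particular $\nabla_A(u-k)_+=\mathbf 1_{\{u>k\}}\nabla_Au$. Also, a
nonnegative $w\in\Wo(U)$ is a limit of nonnegative elements of $\Lip(U)$, and
$(w-k)_+\in\Wo(U)$ for $k\ge0$.

\begin{definition}
For an open set $U\subset\Omega$, let $\|\phi\|_{X(U)}$ be the least
$M\in[0,\infty]$ such that
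\[
\int|\phi v|\,dx\le M\int|\nabla_Av|\,dx,\qquad v\in\Lip(U).
\]
We call $\phi$ \emph{$A$-admissible} if each point of $\Omega$ has a
neighbourhood $U$ with $\|\phi\|_{X(U)}<\infty$.
\end{definition}

\begin{definition}
A function $u\in\W(\Omega)$ is a \emph{weak subsolution} of
$\mathcal Lu=\phi$ if
\[
-\int a\nabla_Au\cdot\nabla_Av\,dx\ge\int\phi v\,dx,
\qquad 0\le v\in\Lip(\Omega).
\]
It is a \emph{weak solution} if equality always holds. We write
$\sup_{\partial\Omega}u$ for the infimum of the numbers $\ell$ with
$(u-\ell)_+\in\Wo(\Omega)$.
\end{definition}

If $u$ is a weak subsolution and $M=\|\phi\|_{X(U)}$ is finite, then by
density
\begin{equation}\label{sub}
\int a\nabla_Au\cdot\nabla_Av\,dx\le M\int|\nabla_Av|\,dx,
\qquad 0\le v\in\Wo(U).
\end{equation}
This is all that we shall use about subsolutions.

\chapter{Faber--Krahn sequences, local boundedness, and maximum principle}

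The abstract theorems rest on one hypothesis, which measures how the
Poincar\'e inequality improves for functions with small support.

\begin{definition}
Positive numbers $\{\delta_j\}_{j\ge0}$ form a \emph{Faber--Krahn sequence}
for a bounded open set $U$ if, for each $j$,
\begin{equation}\label{FK}
\|w\|_{L^2}\le\delta_j\|\nabla_Aw\|_{L^2}
\quad\text{whenever }w\in\Wo(U)\text{ and }|\{w\ne0\}|\le4^{-j}|U| .
\end{equation}
\end{definition}

\begin{theorem}[abstract local boundedness]\label{absloc}
Let $B\subset\Omega$ be a Euclidean ball of radius $r$ with a summable
Faber--Krahn sequence $\{\delta_j\}$, and let $\|\phi\|_{X(B)}<\infty$. Then
every weak subsolution of $\mathcal Lu=\phi$ satisfies
\[
\esssup_{\frac12B}u\le
C\Bigl(\frac1{|B|}\int_Bu_+^2\,dx\Bigr)^{1/2}+C\|\phi\|_{X(B)},
\]
where $C$ depends only on $\lambda$, $\Lambda$, $r$, $\sup_Bf$ and
$\{\delta_j\}$.
\end{theorem}

\begin{theorem}[abstract maximum principle]\label{absmax}
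Let $\Omega$ have a summable Faber--Krahn sequence $\{\delta_j\}$, and let
$\|\phi\|_{X(\Omega)}<\infty$. Then every weak subsolution of
$\mathcal Lu=\phi$ satisfies
\[
\esssup_\Omega u\le\sup_{\partial\Omega}u
+\frac4\lambda\Bigl(\sum_{j\ge0}\delta_j\Bigr)\|\phi\|_{X(\Omega)} .
\]
\end{theorem}

The main results are the two geometric theorems. Write
$F_\sigma(s)=|s|^{-\sigma}$.

\begin{theorem}[geometric local boundedness]\label{loc}\leavevmode
\begin{enumerate}
\item Let $n\ge2$ and $F\in L^1_{\mathrm{loc}}(\mathbb R)$, and let $\phi$ be
$A$-admissible. Then weak subsolutions of $\mathcal Lu=\phi$ are locally
bounded above in $\Omega$, and weak solutions are locally bounded.
\item Let $n\ge3$ and $F=F_\sigma$ with $\sigma\ge1$. Then $Lu=0$ has a weak
solution near the origin that is essentially unbounded in every neighbourhood
of the origin.
\end{enumerate}
\end{theorem}

\begin{theorem}[geometric maximum principle]\label{max}
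Let $n\ge2$, $F\in L^1_{\mathrm{loc}}(\mathbb R)$ and
$\|\phi\|_{X(\Omega)}<\infty$. Then every weak subsolution of
$\mathcal Lu=\phi$ satisfies
\[
\esssup_\Omega u\le\sup_{\partial\Omega}u+C\|\phi\|_{X(\Omega)},
\]
where $C$ depends only on $\Omega$, $f$ and $\lambda$.
\end{theorem}

\begin{remark}
These statements contain the two geometric theorems of \cite{KRSS}, where
boundedness of a subsolution is likewise meant from above. There $f$ is
continuous and positive off the origin, and $F\le F_\sigma$ for some
$\sigma<1$, so $F\in L^1_{\mathrm{loc}}$. The five further structure
conditions imposed there on $F$, $F'$ and $F''$ are not needed.

Admissibility is defined in \cite{KRSS} with control balls, and this implies
ours. Indeed, small control balls about $x\in\Omega$ lie in $\Omega$, since
$f$ is locally bounded. Each also contains a Euclidean neighbourhood of $x$:
to reach a nearby point, move $x_1$ to a fixed nearby value where $f>0$,
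adjust $x_n$, and then adjust the other coordinates.
\end{remark}

\begin{remark}
The hypothesis $F\in L^1_{\mathrm{loc}}$ allows $f$ to be discontinuous and
to have infinitely many zeros. It also allows
$F(s)=|s|^{-1}(\ln\frac1{|s|})^{-p}$ near the origin when $p>1$, although this
is not dominated by any $F_\sigma$ with $\sigma<1$. We make no claim for
$0<p\le1$. Nor do we reprove the auxiliary estimates on control balls in
\cite{KRSS}, which our argument bypasses.
\end{remark}

\chapter{Organization of the proofs}

Part 2 contains a Caccioppoli inequality and the proofs of Theorems
\ref{absloc} and \ref{absmax}. Part 3 contains the Faber--Krahn inequality
and the proofs of Theorems \ref{loc} and \ref{max}. Beyond the calculus of
Sobolev functions, we quote two textbook facts: the form \eqref{LW} of
H\"older's inequality, and the basic properties of the first Dirichlet
eigenfunction on an interval.

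\part{Abstract theory}

In this part $U$ is either the ball $B$ or the domain $\Omega$, and $u$ is a
weak subsolution. We set $M=\|\phi\|_{X(U)}$ and $d\mu=dx/|U|$, and write
$\|\cdot\|$ for the norm of $L^2(\mu)$. Both proofs use the standard energy
estimate in the following form.

\begin{proposition}[Caccioppoli inequality]\label{cacc}
Let $k\in\mathbb R$, let $0\le\psi\le1$ be Lipschitz, and suppose that
$w=\psi\,(u-k)_+$ belongs to $\Wo(U)$. Then
\[
\lambda\|\nabla_Aw\|\le\Lambda\|(u-k)_+\nabla_A\psi\|+2M\mu\{w>0\}^{1/2}.
\]
\end{proposition}

\begin{proof}
Put $P=\nabla_Aw$ and $Q=(u-k)_+\nabla_A\psi$. We may assume that
$\|Q\|<\|P\|$, since otherwise the claim follows from $\lambda\le\Lambda$. On
$\{w>0\}$ we have $\nabla_A(\psi w)=\psi(P+Q)$ and $\psi\nabla_Au=P-Q$, so
that
\[
a\nabla_Au\cdot\nabla_A(\psi w)=aP\cdot P-aQ\cdot Q .
\]
Off this set, $P$ and $\nabla_A(\psi w)$ vanish almost everywhere. Thus
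\eqref{sub} with $v=\psi w$ gives
\[
\lambda\|P\|^2\le\Lambda\|Q\|^2+M\mu\{w>0\}^{1/2}\bigl(\|P\|+\|Q\|\bigr).
\]
Now divide by $\|P\|$ and use $\|Q\|<\|P\|$.
\end{proof}

\chapter{Local Boundedness}

\begin{proof}[Proof of Theorem \ref{absloc}]
Replacing $\delta_j$ by $\delta_j+2^{-j}$, we may assume that
$\delta_j\ge2^{-j}$. Let $b=\max\{1,\sup_Bf\}$ and $K=8b\Lambda/\lambda$.
Choose first $J$ and then $T$ so that
\[
K\sum_{j\ge J}\delta_j\le\frac r4,\qquad
T>4^J\|u_+\|+\frac{16M}\lambda .
\]
Starting from $k_J=0$ and $r_J=\frac34r$, define levels and radii by
\[
k_{j+1}=k_j+T\delta_j,\qquad r_{j+1}=r_j-K\delta_j .
\]
Let $B_j\supset\frac12B$ be the ball of radius $r_j$ concentric with $B$. We
claim that
\begin{equation}\label{decay}
Y_j:=\|(u-k_j)_+\mathbf 1_{B_j}\|\le4^{-j}T,\qquad j\ge J .
\end{equation}

This holds for $j=J$ by the choice of $T$. Assume it for some $j$. Let $\psi$
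equal $1$ on $B_{j+1}$, vanish outside $B_j$, and be linear in the radius in
between, so that $|\nabla_A\psi|\le b/(K\delta_j)$. Put
$w=\psi\,(u-k_{j+1})_+$. The set $\{w>0\}$ lies in $B_j$, and on it
$u-k_j>T\delta_j$. By Chebyshev's inequality,
\[
\mu\{w>0\}^{1/2}\le\frac{Y_j}{T\delta_j}\le2^{-j}.
\]
So \eqref{FK} applies to $w$, and with Proposition \ref{cacc} it gives
\[
Y_{j+1}\le\|w\|\le\delta_j\|\nabla_Aw\|
\le\frac{\delta_j}\lambda
\Bigl(\frac{\Lambda b\,Y_j}{K\delta_j}+\frac{2M\,Y_j}{T\delta_j}\Bigr)
\le\frac{Y_j}8+\frac{Y_j}8 .
\]
This proves \eqref{decay}. Letting $j\to\infty$, we find that
$u\le T\sum_{j\ge J}\delta_j$ almost everywhere in $\frac12B$. Finally let
$T$ decrease to $4^J\|u_+\|+16M/\lambda$.
\end{proof}

\chapter{Maximum Principle}

\begin{proof}[Proof of Theorem \ref{absmax}]
Take any $k_0$ with $(u-k_0)_+\in\Wo(\Omega)$; if there is none, there is
nothing to prove. Take any $T>4M/\lambda$ and set $k_{j+1}=k_j+T\delta_j$. We
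claim that $\mu\{u>k_j\}\le4^{-j}$ for all $j\ge0$.

This is clear for $j=0$. If it holds for $j$, then \eqref{FK} applies to
$w=(u-k_j)_+\in\Wo(\Omega)$. Chebyshev's inequality and Proposition
\ref{cacc} with $\psi\equiv1$ give
\[
T\delta_j\,\mu\{u>k_{j+1}\}^{1/2}\le\|w\|\le\delta_j\|\nabla_Aw\|
\le\delta_j\frac{2M}\lambda\,2^{-j}\le T\delta_j\,2^{-j-1},
\]
which is the claim for $j+1$. Hence $u\le k_0+T\sum_j\delta_j$ almost
everywhere. Take the infimum over $k_0$ and $T$.
\end{proof}

\begin{remark}
A summable Faber--Krahn sequence also exists under the hypothesis of the
abstract theorems in \cite{KRSS}, namely
$\|v\|_{L^\Phi(\mu)}\le C\|\nabla_Av\|_{L^1(\mu)}$, where $\Phi(t)=t(\ln t)^N$
for large $t$ and $N>1$. With $m=\mu\{w\neq0\}$, Jensen's inequality gives
\[
\|w\|^2\le m\,\Phi^{-1}(1/m)\,\|w^2\|_{L^\Phi(\mu)}
\le C'\Bigl(1+\ln\frac1m\Bigr)^{-N}\|w\|\,\|\nabla_Aw\| ,
\]
so one can take $\delta_j=C''(1+j)^{-N}$. Note also that this part has not
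used the diagonal form of $A$, but only \eqref{sub}, the boundedness of $A$,
and the product and truncation rules.
\end{remark}

\part{Geometric theory}

It remains to produce a summable Faber--Krahn sequence when $F$ is locally
integrable, and an unbounded solution when $F=F_\sigma$ with $\sigma\ge1$.

\chapter{A Faber--Krahn Inequality}

We use the inequality of Loomis, Whitney and Gagliardo (\cite{LW,Ga}; see
\cite[Lemma 9.4]{Br}). If $g_1,\dots,g_n\ge0$ are measurable and $g_i$ does
not depend on $x_i$, then
\begin{equation}\label{LW}
\int_{\mathbb R^n}(g_1\cdots g_n)^{\frac1{n-1}}\,dx
\le\prod_{i=1}^n\Bigl(\int_{\mathbb R^{n-1}}g_i\Bigr)^{\frac1{n-1}} .
\end{equation}
For $n=2$ this is Fubini's theorem. In general it is H\"older's inequality
applied in one variable after another.

\begin{proposition}\label{geomFK}
Let $I$ be a bounded interval and $U\subset I\times\mathbb R^{n-1}$ a bounded
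open set. For $\varepsilon>0$ put $E_\varepsilon=\{s\in I:f(s)<\varepsilon\}$.
Then
\[
\|w\|_{L^2}\le
\left(|E_\varepsilon|+\Bigl(\frac{|\{w\ne0\}|}\varepsilon\Bigr)^{1/n}\right)
\|\nabla_Aw\|_{L^2},\qquad w\in\Wo(U).
\]
\end{proposition}

\begin{proof}
First let $w\in\Lip(U)$, extended by zero, and set
\[
g_i=\int_{\mathbb R}|w|\,|\nabla_Aw|\,dx_i,\qquad
G=\int_{\mathbb R^n}|w|\,|\nabla_Aw|\,dx=\int_{\mathbb R^{n-1}}g_i .
\]
Integrating $\partial_i(w^2)$ from both ends of a line gives
$w^2\le\int_{\mathbb R}|w\,\partial_iw|\,dx_i$. Since $f(x_1)$ is constant on
lines parallel to the $x_n$-axis, we get, almost everywhere,
\[
w^2\le g_i\quad(1\le i<n),\qquad f(x_1)\,w^2\le g_n .
\]
Integrate $w^2\le g_1$ over $\{x_1\in E_\varepsilon\}$, and apply \eqref{LW}
to the product $fw^{2n}\le g_1\cdots g_n$. The results are
\[
\int_{\{x_1\in E_\varepsilon\}}w^2\,dx\le|E_\varepsilon|\,G,\qquad
\bigl\|f^{1/n}w^2\bigr\|_{L^{n/(n-1)}}\le G .
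\]
Both extend to all $w\in\Wo(U)$ by Fatou's lemma, because $G$ is continuous
on that space. At points of $U$ with $x_1\notin E_\varepsilon$ we have
$f\ge\varepsilon$. Hence, by H\"older's inequality on the set $\{w\ne0\}$,
\[
\int w^2\,dx\le|E_\varepsilon|\,G+\varepsilon^{-1/n}\int f^{1/n}w^2\,dx
\le\Bigl(|E_\varepsilon|+\varepsilon^{-1/n}|\{w\ne0\}|^{1/n}\Bigr)G .
\]
It remains to note that $G\le\|w\|_{L^2}\|\nabla_Aw\|_{L^2}$.
\end{proof}

\chapter{Geometric Theorems}

\section{Proofs of sufficiency}

Let $F\in L^1_{\mathrm{loc}}(\mathbb R)$, and let $U$ and $I$ be as in
Proposition \ref{geomFK}. Taking $\varepsilon=2^{-j}$ there shows that
\[
\delta_j=\bigl|\{s\in I:F(s)>j\ln2\}\bigr|+\bigl(2^{-j}|U|\bigr)^{1/n}
\]
is a Faber--Krahn sequence for $U$. It is summable, since
\[
\sum_{j\ge0}\delta_j\le|I|+\frac1{\ln2}\int_IF_+\,ds
+\frac{|U|^{1/n}}{1-2^{-1/n}} .
\]
With $U=\Omega$, Theorem \ref{absmax} now gives Theorem \ref{max}. With $U$ a
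small ball about any point of $\Omega$, Theorem \ref{absloc} gives part (1)
of Theorem \ref{loc} for subsolutions. If $u$ is a solution, then $-u$
satisfies \eqref{sub} as well, so $u$ is also locally bounded below. \qed

\section{An unbounded weak solution}

We now prove part (2) of Theorem \ref{loc}. Let $n\ge3$ and
$f(s)=e^{-|s|^{-\sigma}}$ with $\sigma\ge1$. For each integer $k\ge3$, let
$\nu_k^2$, with $\nu_k>0$, be the least eigenvalue of the problem
\[
-v''+k^2f^2v=\nu^2v\quad\text{on }(-1,1),\qquad v(\pm1)=0 .
\]
It is the minimum of $\int(v'^2+k^2f^2v^2)\big/\int v^2$ over $H^1_0(-1,1)$.
Its eigenfunction $v_k$ is smooth, has no interior zero, and is unique up to
a factor. In particular $v_k$ is even, and we normalize it by $v_k(0)=1$.

\begin{lemma}\label{ground}
We have $\nu_k\le2\ln k$ and $0\le v_k\le1$.
\end{lemma}

\begin{proof}
On the interval $|s|\le1/\ln k$ we have $kf\le1$, because $\sigma\ge1$. The
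trial function equal to $\cos(\frac\pi2s\ln k)$ there and to zero elsewhere
gives $\nu_k^2\le\frac{\pi^2}4\ln^2k+1\le4\ln^2k$.

Next, $v_k''=(k^2f^2-\nu_k^2)v_k$ can change sign on $(0,1)$ only from
negative to positive, since $f$ increases there. So the maximum of $v_k'$ on
$[0,1]$ is attained at an endpoint. As $v_k'(0)=0$ and $v_k'(1)\le0$, the
function $v_k$ is nonincreasing on $[0,1]$.
\end{proof}

On the box $D=(-1,1)\times(-\frac18,\frac18)^{n-2}\times(-\pi,\pi)$, define
\[
u=\sum_{k\ge3}\frac{u_k}k,\qquad
u_k(x)=v_k(x_1)\,e^{\nu_kx_2}\cos(kx_n).
\]
Each $u_k$ is a smooth solution of $Lu_k=0$, and integration in $x_n$ shows
that the $u_k$ are orthogonal in $\W(D)$. By Lemma \ref{ground} we have
$e^{2\nu_kx_2}\le k^{1/2}$ on $D$, and
\[
\int_{-1}^1(v_k'^2+k^2f^2v_k^2)\,ds=\nu_k^2\int_{-1}^1v_k^2\,ds\le8\ln^2k .
\]
Therefore $\|u_k/k\|^2_{\W(D)}\le Ck^{-3/2}\ln^2k$. The series converges in
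$\W(D)$, and its sum is a weak solution of $Lu=0$.

To see that $u$ is unbounded, we average it against the probability densities
\[
\eta_\rho(x)=\prod_{i=1}^n\frac1\rho\Bigl(1-\frac{|x_i|}\rho\Bigr)_+,
\qquad 0<\rho<\tfrac18 .
\]
The integral $\int u_k\eta_\rho\,dx$ is a product of $n$ one-dimensional
integrals. The first $n-1$ have nonnegative integrands, and the last equals
$2(1-\cos k\rho)/(k\rho)^2$. Thus $\int u_k\eta_\rho\,dx\ge0$. Moreover
$\int u_k\eta_\rho\,dx\to u_k(0)=1$ as $\rho\to0$. By Fatou's lemma for
series,
\[
\liminf_{\rho\to0}\int u\,\eta_\rho\,dx
=\liminf_{\rho\to0}\sum_{k\ge3}\frac1k\int u_k\eta_\rho\,dx
\ge\sum_{k\ge3}\frac1k=\infty .
\]
Hence $u$ is not essentially bounded above in any neighbourhood of the
origin. This completes the proof of Theorem \ref{loc}. \qed

\backmatter
\end{document}
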